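\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A uniform limit theorem for Markov additive processes with $\L^2$-spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
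\maketitle

\begin{abstract}
Consider a real Markov additive process $(X_t,Y_t)$, in discrete or continuous time, whose driving process lives on an arbitrary measurable space and has an $\L^2$-spectral gap with relaxation time $\tau$. No moment, tail or nonlattice condition is imposed on the increments. We prove:
\begin{enumerate}[(a)]
\item Kolmogorov's uniform limit theorem: after removal of a fixed coboundary, $Y_t$ is within $C\sqrt{\tau/t}$ of an infinitely divisible law in the Kolmogorov distance, where $C$ is an absolute constant;
\item the optimality of the order $t^{-1/2}$ for the resulting approximation of the law of $Y_t$, whereas Arak's order for independent summands is $t^{-2/3}$;
\item a Kolmogorov--Rogozin inequality;
\item a necessary and sufficient condition for convergence to a stable law.
\end{enumerate}
The main tool is an approximate factorization of the law of $Y_t$ into independent ``loops''. It requires no minorization condition.
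\end{abstract}

\section{Introduction}

Let $\T$ be $\N$ or $[0,\infty)$, and let $\X$ be a measurable space. A Markov additive process (MAP) is a Markov process $(X_t,Y_t)_{t\in\T}$ on $\X\times\R$ such that, given the past up to time $s$, the pair $(X_{s+t},Y_{s+t}-Y_s)$ is distributed as $(X_t,Y_t)$ started from $(X_s,0)$. Examples of second components are $\sum_{k\le t}f(X_{k-1},X_k)$, $\int_0^tf(X_s)\,ds$ and the partial sums of a hidden Markov chain. We take $Y_0=0$, denote by $(P_t)$ the semigroup of $(X_t)$, and make two assumptions.
\begin{description}
\item[(AS1)] $(P_t)$ has an invariant probability measure $\pi$, and $X_0\sim\pi$ under $\P$.
\item[(AS2)] With $\Pi f:=\pi(f)1_\X$, there is $\tau\in\T$, $\tau>0$, such that $\|P_\tau-\Pi\|_2\le1/2$.
\end{description}
Here $\|\cdot\|_2$ is the operator norm on $\L^2(\pi)$, so (AS2) is the usual spectral gap property. We write $\P_x$ for the law of the process started from $x$.

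Under these assumptions, Ferr\'e, Herv\'e and Ledoux \cite{FHL} obtained the central and local limit theorems from two moments, and the Berry--Esseen bound and an Edgeworth expansion from $3+\varepsilon$ moments. They point out that their expansions do not reach stable laws, and they ask whether the extra condition on the transition operator used for that purpose in \cite{JKO} is necessary. Related refinements of the Gaussian approximation, such as \cite{HP,Jir16,Jir26,HPW}, also rest on moment conditions. The question behind this line of work is whether a spectral gap is enough to make $Y_t$ behave like a sum of independent variables.

In the independent case there is a limit theorem with no hypothesis at all. Kolmogorov \cite{Kol} proved that $F^{*k}$ approaches the set $\mathfrak D$ of infinitely divisible laws, uniformly over all probability measures $F$ on $\R$. The exact order was found by Arak \cite{Ara,AZ}. Writing $|\mu|:=\sup_y|\mu(-\infty,y]|$, there are absolute constants $c,C>0$ such that
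\begin{equation}\label{arak}
c\,k^{-2/3}\le\sup_F\inf_{D\in\mathfrak D}|F^{*k}-D|\le C\,k^{-2/3},\qquad k\ge1 .
\end{equation}
For Markov dependence, the analogues known to us concern special models, such as the Markov binomial law \cite{SC}; see the survey \cite{CN}.

We establish the following results under (AS1)--(AS2) alone.
{\it
\begin{enumerate}[(a)]
\item There are a function $g:\X\to\R$ and infinitely divisible variables $Z_t$ such that
\begin{equation}\label{intro}
\sup_y\big|\P\{Y_t\le y\}-\P\{Z_t+g(X')-g(X)\le y\}\big|\le C\sqrt{\tau/t},
\end{equation}
where $X,X',Z_t$ are independent, $X,X'\sim\pi$, and $C$ is absolute. The bound also holds, in mean, conditionally on $X_0$ (Theorem~\ref{main}). For additive functionals of a chain with $\|P_1-\Pi\|_2<1$, the function $g$ can be omitted (Corollary~\ref{af}).
\item The order $t^{-1/2}$ in \eqref{intro} is optimal, already for two states (Proposition~\ref{opt}).
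\item The concentration function of $Y_t$ satisfies the Kolmogorov--Rogozin inequality, written for the increments corrected by $g$ (Theorem~\ref{KR}).
\item Convergence to a stable law is equivalent to a condition on the tails of blocks of fixed length (Corollary~\ref{stable}). This answers the question of \cite{FHL}.
\end{enumerate}}

The function $g$ cannot be avoided. Indeed, if $Y_t=g(X_t)-g(X_0)$ with $g$ bounded and nonconstant, then $Y_t$ has a limit law which is not infinitely divisible.

The proof of (a) has two parts.
\begin{itemize}
\item We find one coboundary which makes the increments as small as possible at all scales simultaneously, and we show that what is left forces the Fourier operators to contract. The closest earlier ideas are the coboundary criterion of Moore and Schmidt \cite{MS} and the gradient lemma of Dolgopyat and Sarig \cite{DS}.
\item For a finite chain, the trace of the $m$th power of the Fourier operator is the Fourier transform of a \emph{positive} measure, namely the distribution of the sum along closed loops. It is also close to the $m$th power of the leading eigenvalue, as is familiar from the counting of periodic orbits \cite{PP}. A general chain has neither traces nor loops. We construct a substitute inside long runs of small increments. This reduces the problem to independent summands, where the upper bound in \eqref{arak} applies. The splitting of increments at a quantile goes back to \cite{Kol}, and the exchange of two paths is in the spirit of \cite{KM}.
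\end{itemize}

The coboundary is chosen in Section~\ref{s2}. Concentration and loss of memory are studied in Section~\ref{s3}, and the loops are built in Section~\ref{s4}. Section~\ref{s5} contains the uniform limit theorem and Section~\ref{s6} deals with stable laws.

\section{The spectral gap property and coboundaries}\label{s2}

\subsection{Basic facts}

Except in Section~\ref{s6}, $c$ and $C$ are positive absolute constants. The law of $U$ is $\cL(U)$, and $Q(\mu,z):=\sup_y\mu[y,y+z]$. We often use $|\mu*\mu'|\le|\mu|\,\|\mu'\|_{\rm TV}$. For $z>0$ set
\[[U]_z:=\big\|\min(1,|U|/z)\big\|_2 .\]
This quantity is subadditive in $U$, it satisfies $[U]_s\le\max(1,z/s)[U]_z$, and
\begin{equation}\label{sinc}
c\,[U]_z^2\le z\int_0^{1/z}\E|e^{i\zeta U}-1|^2d\zeta\le C\,[U]_z^2 .
\end{equation}

By the Markov property, the maximal correlation between $\sigma(X_u,Y_u:u\le s)$ and $\sigma(X_u,Y_u-Y_{s+t}:u\ge s+t)$ is at most $\|P_t-\Pi\|_2$ (compare \cite[Prop.~3.1]{FHL}). If complex variables $U,V\in\L^2$ have maximal correlation at most $\kappa$, then
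\begin{equation}\label{var}
\E|U-V|^2\ge(1-\kappa)(\Var U+\Var V).
\end{equation}

\begin{lem}\label{med}
Let $U,V$ be real variables with maximal correlation at most $\kappa<1$, and let $m$ be a median of $U$. Then $[U-m]_z\le C(1-\kappa)^{-1/2}[U+V]_z$ for all $z>0$.
\end{lem}
\begin{proof}
Let $U'$ be an independent copy of $U$. By \eqref{var} applied to $e^{i\zeta U}$ and $e^{-i\zeta V}$,
\[2\,\E|e^{i\zeta(U+V)}-1|^2\ge(1-\kappa)\,\E|e^{i\zeta(U-U')}-1|^2 .\]
Now use \eqref{sinc} and $\P\{|U-m|>s\}\le2\P\{|U-U'|>s\}$.
\end{proof}

\begin{lem}\label{absorb}
Let $U,V$ be real variables, and let $F$ be a probability measure with $Q(F,z)\le\eta/[U]_z$ for all $z>0$. Then $|F*(\cL(U+V)-\cL(V))|\le2\eta$.
\end{lem}
\begin{proof}
Set $G(z):=\P\{|U|\ge z\}\le[U]_z^2$. The left side is at most $\E[Q(F,|U|);U\ne0]\le\eta\,\E[G(|U|)^{-1/2}]$, and $\P\{G(|U|)\le s\}\le s$ for all $s$.
\end{proof}

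\subsection{The reduced increment}

From here to the end of Subsection~\ref{s51}, we work with a skeleton of the process, that is, we assume
\begin{equation}\label{AS2d}
\T=\N,\qquad\|P-\Pi\|_2\le\rho:=10^{-4},\qquad P:=P_1. \tag{AS2d}
\end{equation}
Write $\nabla h:=h(X_0)-h(X_1)$. A \emph{version} of $Y_1$ is a variable $Y_1+\nabla g-a$, with $g:\X\to\R$ measurable and $a\in\R$. Let $\delta(z)$ be the infimum of $[\xi']_z$ over all versions $\xi'$.

\begin{pro}\label{gauge}
There is a version $\xi=Y_1+\nabla g-a$ such that $[\xi]_z\le C\delta(z)$ for every $z>0$.
\end{pro}

The proof is in Appendix~\ref{A}. We fix such a version, and set
\[W_n:=Y_n+g(X_0)-g(X_n)-na,\qquad\xi_n:=W_n-W_{n-1}.\]
Then $(X_n,W_n)$ is again a MAP.

\section{Fourier operators, concentration and loss of memory}\label{s3}

\subsection{Contraction of the Fourier operators}

Set $S(\zeta)f(x):=\E_x[e^{i\zeta\xi}f(X_1)]$ and
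\[d(\zeta):=\inf_{u,b}\big\|e^{i\zeta\xi}u(X_1)-b\,u(X_0)\big\|_2 ,\]
where the function $u$ and the constant $b$ have modulus one. The function $d$ does not change if $\xi$ is replaced by another version. It is even and subadditive, since one can conjugate and multiply the pairs $(u,b)$. It is continuous, since $d(\zeta)\le\|e^{i\zeta\xi}-1\|_2$.

\begin{lem}\label{contr}
For $n\ge2$ and $\zeta\in\R$, we have $\|S(\zeta)^n\|_2\le\exp(-c\,n\,d(\zeta)^2)$.
\end{lem}
\begin{proof}
Let $\|f_2\|_2=1$, $f_1:=S(\zeta)f_2$, $f_0:=S(\zeta)f_1$ and $\varepsilon^2:=1-\|f_0\|_2^2$. For $j=0,1$,
\[\E|e^{i\zeta\xi}f_{j+1}(X_1)-f_j(X_0)|^2=\|f_{j+1}\|_2^2-\|f_j\|_2^2\le\varepsilon^2 .\]
Applying \eqref{var} to the moduli gives $\||f_j|-1\|_2\le C\varepsilon$ for $j=0,1,2$. Writing $f_j=|f_j|u_j$ with $|u_j|=1$, we get $\|e^{i\zeta\xi}u_{j+1}(X_1)-u_j(X_0)\|_2\le C\varepsilon$ for $j=0,1$. These two relations imply
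\[\|(u_1\bar u_2)(X_1)-(u_0\bar u_1)(X_0)\|_2\le C\varepsilon .\]
By \eqref{var}, $u_0\bar u_1$ is within $C\varepsilon$ of a constant $b$ of modulus one. The pair $(u_1,b)$ shows that $d(\zeta)\le C\varepsilon$. Hence $\|S(\zeta)^2\|_2^2\le1-c\,d(\zeta)^2$.
\end{proof}

The next lemma is a quantitative form of the criterion of \cite{MS}. Its proof uses the Fourier analysis of the linearity test from \cite{BCHKS}.

\begin{lem}\label{blr}
For $z>0$, we have $[\xi]_z\le C\sup_{|\zeta|\le1/z}d(\zeta)$.
\end{lem}
\begin{proof}
By Proposition~\ref{gauge} and scaling, it suffices to show that $\delta(1)\le C\varepsilon$ whenever $\varepsilon>\sup_{|\zeta|\le1}d(\zeta)$. Since $d(1)<\varepsilon$, taking the arguments of $u$ and $b$ gives a version $\xi'$ with $\|e^{i\xi'}-1\|_2\le\varepsilon$. Thus $\xi'=2\pi N+U$, with $N$ integer-valued and $\|U\|_2\le C\varepsilon$. For every $\zeta\in[0,1)$, identified with $\R/\Z$, there are then $u_\zeta,b_\zeta$ of modulus one such that
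\begin{equation}\label{hom}
\|e^{2i\pi\zeta N}u_\zeta(X_1)-b_\zeta u_\zeta(X_0)\|_2\le C\varepsilon .
\end{equation}
By continuity they can be chosen piecewise constant in $\zeta$. For fixed $\zeta,\zeta'$, set $w:=u_{\zeta+\zeta'}\bar u_\zeta\bar u_{\zeta'}$ and $b:=b_{\zeta+\zeta'}\bar b_\zeta\bar b_{\zeta'}$. Then $\|w(X_1)-b\,w(X_0)\|_2\le C\varepsilon$. By \eqref{var}, $\Var w\le C\varepsilon^2$, and hence $|b-1|\le C\varepsilon$.

For a function $\phi$ of modulus one on $\R/\Z$, and $e_k(\zeta):=e^{2i\pi k\zeta}$, we have
\[\iint|\phi(\zeta+\zeta')-\phi(\zeta)\phi(\zeta')|^2d\zeta\,d\zeta'=\sum_{k\in\Z}|\hat\phi(k)|^2\,\|\phi-e_k\|_2^2 .\]
The weights $|\hat\phi(k)|^2$ add up to one, so $\|\phi-e_k\|_2^2$ is at most the left side for some $k$. Apply this to $\zeta\mapsto b_\zeta$ and to $\zeta\mapsto u_\zeta(x)\bar u_\zeta(x_0)$. For the latter function the left side equals $\iint|w(x)-w(x_0)|^2$, whose $\pi$-integral in $x$ is at most $C\varepsilon^2$ for a suitable $x_0$. We obtain an integer $k_0$ and a measurable integer-valued function $k(x)$. By \eqref{hom}, the variable $N':=N+k(X_1)-k(X_0)-k_0$ satisfies
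\[2\,\P\{N'\ne0\}=\int_0^1\E|e^{2i\pi\zeta N'}-1|^2d\zeta\le C\varepsilon^2 .\]
Finally, $2\pi N'+U$ is a version and $[2\pi N'+U]_1\le C\varepsilon$.
\end{proof}

\subsection{A Kolmogorov--Rogozin inequality}

\begin{thm}\label{KR}
If a probability measure $F$ satisfies $|\hat F(\zeta)|\le\exp(-M d(\zeta)^2)$ for all $\zeta$, then $Q(F,z)\le C/(\sqrt M\,[\xi]_z)$ for all $z>0$. In particular,
\[Q(\cL(Y_n),z)\le C\,\big(n\,\E\min(1,\xi^2/z^2)\big)^{-1/2}.\]
\end{thm}
\begin{proof}
Let $d^*:=\max_{|\zeta|\le1/z}d(\zeta)$ and $E_s:=\{|\zeta|\le1/z:d(\zeta)\le s\}$. For each integer $0\le j\le d^*/(3s)$, choose $\zeta_j\in[0,1/z]$ with $d(\zeta_j)=3js$. By subadditivity, the sets $\zeta_j+E_s$ are disjoint. They lie in $[-1/z,2/z]$, so $E_s$ has measure at most $9s/(zd^*)$. Esseen's inequality $Q(F,z)\le Cz\int_{|\zeta|\le1/z}|\hat F|$ \cite[Chap.~III]{Pet} now gives $Q(F,z)\le C/(\sqrt M d^*)$. Conclude by Lemmas~\ref{blr} and~\ref{contr}.
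\end{proof}

\begin{rem}
For independent summands this is Esseen's form of the classical inequality. The use of level sets follows Hal\'asz \cite{Hal}. For reversible chains and summands of a special form, a Littlewood--Offord inequality is proved in \cite{Rao}.
\end{rem}

\subsection{Loss of memory in the Kolmogorov distance}

\begin{lem}\label{gc}
Let $A$ be a positive kernel acting between the $\L^2$ spaces of two probability spaces. Suppose that $\|Af-h\,\E[\nu f]\|_2\le\varepsilon\|f\|_2$ for all $f$, where $h,\nu\ge0$, $\|h\|_2\|\nu\|_2\le2$ and $0<\varepsilon\le1$. Let $(w_y)$ be nondecreasing and right-continuous in $y$ on an interval $J$, with $0\le w_y\le M$ for a random variable $M$. Then
\[\Big\|\sup_{y\in J}\big|Aw_y-h\,\E[\nu w_y]\big|\Big\|_2\le C\sqrt\varepsilon\,\|M\|_2 .\]
\end{lem}
\begin{proof}
Cut $J$ into at most $N$ intervals, on each of which $\E[\nu w_y]$ varies by at most $\|\nu\|_2\|M\|_2/N$. By monotonicity, the supremum is at most $h\|\nu\|_2\|M\|_2/N$ plus the sum of the errors at the endpoints of these intervals, understood as one-sided limits. Its norm is at most $(2/N+2N\varepsilon)\|M\|_2$. Take $N=\lceil\varepsilon^{-1/2}\rceil$.
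\end{proof}

\begin{pro}\label{cut}
Let $F=F'*F''$, where $F',F''$ are probability measures whose concentration functions are at most $\eta/[\xi]_z$ for all $z>0$. Let $j\ge1$, and let $V$ be a real variable whose law given the path up to time $j$ depends only on $X_j$. Then
\begin{align}
\E\big|F*\big(\cL(W_j+V\mid X_0)-\cL(W_j+V)\big)\big|&\le C(\eta+\rho^{j/2}),\label{fw}\\
\E\big|F*\big(\cL(W_j\mid X_j)-\cL(W_j)\big)\big|&\le C\eta.\label{bw}
\end{align}
\end{pro}
\begin{proof}
Write $\Delta:=\E[\,\cdot\mid X_0]-\E$ and $V_i:=\xi_{i+1}+\dots+\xi_j+V$. The measure to be convolved with $F$ in \eqref{fw} is
\[\Delta\delta_V+\sum_{i=1}^j\Delta(\delta_{V_{i-1}}-\delta_{V_i}).\]
Lemma~\ref{gc} with $h=\nu=1$ gives $\E|\Delta\delta_V|\le C\rho^{j/2}$.

For $l\ge0$, let $z_l:=\inf\{z\ge0:\P\{|\xi|>z\}\le2^{-l}\}$. The events $E_{i,l}:=\{z_{l-1}<|\xi_i|\le z_l\}$, $l\ge1$, partition $\{\xi_i\ne0\}$ up to a null set, and $\P(E_{i,l})\le2^{1-l}$. Fix $i,l$ with $z:=z_l>0$, and put $E:=E_{i,l}$ and $\Xi:=1_E(\delta_{V_{i-1}}-\delta_{V_i})$. As $[\xi]_z^2\ge2^{-l}$, both $Q(F',z)$ and $Q(F'',z)$ are at most $\omega:=2^{l/2}\eta$. Since $|F*\Xi|\le\omega1_E$, a first bound is
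\begin{equation}\label{b1}
\E|F*\Delta\Xi|\le C\,2^{-l/2}\eta .
\end{equation}

For a second bound, identify $F'$ with its distribution function. The distribution function of $F'*\Xi$ is
\[w_y=1_EF'(y-V_{i-1})-1_EF'(y-V_i).\]
On $J_k:=[kz,(k+1)z)$, subtract $1_EF'((k-1)z-V_i)$ from each of the two terms. They become nondecreasing functions with values between $0$ and
\[M_k:=1_E\big(F'((k+2)z-V_i)-F'((k-1)z-V_i)\big).\]
Moreover $\sum_kM_k^2\le9\omega1_E$. The maximal correlation between $X_0$ and $(\xi_i,V_i)$ is at most $\rho^{i-1}$. Hence Lemma~\ref{gc} shows that $s_k:=\sup_{y\in J_k}|\Delta w_y|$ satisfies
\[\E\sum_ks_k^2\le C\rho^{i-1}\omega\,2^{-l}.\]
For every $y$, the Cauchy--Schwarz inequality gives
\[\big|(F*\Delta\Xi)(-\infty,y]\big|\le\sum_kF''(y-J_k)\,s_k\le\Big(\omega\sum_ks_k^2\Big)^{1/2}.\]
Therefore $\E|F*\Delta\Xi|\le C\rho^{(i-1)/2}\eta$. The minimum of this bound and \eqref{b1} is summable over $i$ and $l$, which proves \eqref{fw}.

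For \eqref{bw}, repeat the argument with $X_j$ in place of $X_0$, with $V=0$, and with the increments listed in reverse order.
\end{proof}

\section{Factorization into independent loops}\label{s4}

In this section $n$ is fixed and larger than a suitable absolute constant. Set
\[r:=\lceil20\ln n\rceil,\qquad q:=2\lceil n^{1/10}\rceil,\qquad\ell:=2rq,\qquad p:=10^{-16}.\]
Choose $L\ge0$ such that $\P\{|\xi|>L\}\le p\le\P\{|\xi|\ge L\}$. A step is called \emph{quiet} if $|\xi_k|\le L$. If $L>0$, set $\zeta_0:=10^{-4}/L$ and let $\gamma$ be the probability measure with $\hat\gamma(\zeta)=(1-|\zeta|/\zeta_0)_+$. If $L=0$, set $\zeta_0:=0$ and $\gamma:=\delta_0$.

\subsection{Runs of quiet steps}

Set $R(\zeta)f(x):=\E_x[e^{i\zeta\xi}1_{\{|\xi|\le L\}}f(X_1)]$.

\begin{lem}\label{quiet}
\begin{enumerate}[(i)]
\item For $|\zeta|\le\zeta_0$ and $j\ge1$, we have $\|R(\zeta)^j-\lambda(\zeta)^j\Pi(\zeta)\|_2\le Ce^{-j}$. Here $|\lambda(\zeta)|\le1$, $|\lambda(\zeta)-1|\le10^{-3}$, and $\Pi(\zeta)$ is a rank-one projection with $\|\Pi(\zeta)-\Pi\|_2\le1/2$. The number $\lambda(0)$ and the operator $\Pi(0)$ are positive.
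\item There is a partition of $\X$ into at most $e^{Cr^2}$ cells whose conditional expectation $\cE$ satisfies $\|(I-\cE)R(\zeta)^r\|_2\le Ce^{-r}$ for $|\zeta|\le\zeta_0$.
\item Cut $\ell$ steps into $q$ blocks of length $2r$. For two independent copies of the MAP, the probability that no block is entirely quiet in both copies is at most $n^{-9}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $f,f'\ge0$ have norm one. Splitting $f$ at the level $p^{-1/4}$ gives
\[\E[f(X_0)1_{\{|\xi|>L\}}f'(X_1)]\le p^{1/4}+\E\big[(f1_{\{f>p^{-1/4}\}})(X_0)f'(X_1)\big]\le2p^{1/4}+\rho .\]
Hence $\|R(\zeta)-\Pi\|_2\le L|\zeta|+2p^{1/4}+2\rho\le5\cdot10^{-4}$. As $\Pi$ is an orthogonal projection, the spectrum of $R(\zeta)$ lies within this distance of $\{0,1\}$. The decomposition follows by integrating the resolvent over the circles $|w|=1/e$ and $|w-1|=1/2$. The simple eigenvalue $\lambda(0)$ is real, and $\Pi(0)=\lim_j\lambda(0)^{-j}R(0)^j$ is positive.

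(ii) The sum of $r$ quiet steps is at most $rL$ in modulus. So
\[R(\zeta)^r1(x)=\sum_{j\ge0}\frac{(i\zeta rL)^j}{j!}\,\mu_j(x),\qquad-1\le\mu_j\le1,\]
where $|\zeta rL|\le10^{-4}r$. The terms with $j>r$ contribute at most $e^{-r}$. Partition $\X$ according to the values of $\mu_0,\dots,\mu_r$, with mesh $e^{-2r}$. Then $\|(I-\cE)R(\zeta)^r1\|_2\le3e^{-r}$. By (i), $\Pi(\zeta)f=s\,\Pi(\zeta)1$ for a scalar $s$ with $|s|\le3\|f\|_2$. The claim follows.

(iii) By (i), a given block is quiet in one copy with probability at least $c\,n^{-0.041}$. So it is quiet in both copies with probability at least $\theta:=n^{-0.09}$. Let $K$ be the transition operator of the pair over one block, restricted to the complementary event. Then
\[\|K(P\otimes P)^{2r}\|_2\le\|K1\|_2+\rho^{2r}\le\sqrt{1-\theta}+\rho^{2r}\le1-\theta/4 .\]
Looking at every other block gives the bound $(1-\theta/4)^{q/2}\le n^{-9}$.
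\end{proof}

Uniform bounds on Fourier transforms do not control the Kolmogorov distance when the tails are arbitrary. We therefore transfer these estimates to measures.

A \emph{kernel} is a measurable map $\ba$ from $\X$ to the finite signed measures on $\R$. Let $\cK$ be the set of kernels whose values are probability measures. Set
\[\pi(\ba):=\int\ba\,d\pi,\qquad\langle\bb,\ba\rangle:=\pi(\bb*\ba),\qquad\|\ba\|_\gamma:=\int|\gamma*\ba(x)|\,\pi(dx).\]
The same seminorm is used on $\X^2$, with $\pi\otimes\pi$. Define
\[T\ba(x):=\E_x[\delta_\xi*\ba(X_1)],\qquad R\ba(x):=\E_x[1_{\{|\xi|\le L\}}\,\delta_\xi*\ba(X_1)].\]
The operators $T$, $R$, $\cE$ and $B:=T^{2r}-R^{2r}$ are positive. They commute with convolution by a fixed measure, and they are contractions for $\|\cdot\|_\gamma$. Finally, set
\[(\ba\wedge\ba')(x,x'):=\ba(x)*\ba'(x')-\ba'(x)*\ba(x').\]

\begin{lem}\label{conv}
For $\ba,\ba'\in\cK$, we have $\|(I-\cE)R^r\ba\|_\gamma\le n^{-9}$ and $\|R^r\ba\wedge R^r\ba'\|_\gamma\le n^{-9}$.
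\end{lem}
\begin{proof}
Let $\bc$ be either of the two kernels. Let $\bc_0$ be the same expression with $R$ replaced by $R_0\ba(x):=\E_x[1_{\{|\xi|\le L\}}\ba(X_1)]$.

Write $\lambda(0)^r\Pi(0)f=h\,\pi(\nu f)$, where $h\ge0$ and $\nu$ is a probability density. By Lemma~\ref{gc},
\[R_0^r\ba=h\,\pi(\nu\ba)+\mathbf e,\qquad\int|\mathbf e(x)|\,\pi(dx)\le Ce^{-r/2},\]
and similarly for $\ba'$. We have $\|(I-\cE)h\|_2\le Ce^{-r}$ by Lemma~\ref{quiet}, and $h\pi(\nu\ba)\wedge h\pi(\nu\ba')=0$. Thus $\|\bc_0\|_\gamma\le Ce^{-r/2}$ in both cases. If $L=0$, then $\bc=\bc_0$ and we are done.

Let $L>0$ and $|\zeta|\le\zeta_0$. The Fourier transforms of $R^r\ba$ and $R_0^r\ba$ are $R(\zeta)^r\hat\ba(\zeta)$ and $R(0)^r\hat\ba(\zeta)$. Hence $\hat\bc(\zeta)$ and $\hat\bc_0(\zeta)$ have $\L^2$ norm at most $Ce^{-r}$. This follows from Lemma~\ref{quiet}(ii) in the first case, and from the rank-one approximation in Lemma~\ref{quiet}(i) in the second. Also $|\hat\bc(\zeta)-\hat\bc_0(\zeta)|\le CrL|\zeta|$ pointwise. The inversion formula gives
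\[\|\bc-\bc_0\|_\gamma\le C\int_0^{\zeta_0}\min(e^{-r},rL\zeta)\,\frac{d\zeta}{\zeta}\le C\sqrt r\,e^{-r/2}.\]
It remains to note that $e^{-r/2}\le n^{-10}$.
\end{proof}

\subsection{Exchange of paths and finite-rank approximation}

\begin{pro}\label{rank}
\begin{enumerate}[(i)]
\item For $\ba,\ba'\in\cK$, we have $\|T^\ell\ba\wedge T^\ell\ba'\|_\gamma\le n^{-8}$.
\item There are finitely many kernels $\ba_w,\bb_w\in\cK$ and weights $c_w\ge0$, with $\sum_wc_w=1$, such that
\[\Big\|T^{3\ell}\ba-\sum_wc_w\,\ba_w*\langle\bb_w,\ba\rangle\Big\|_\gamma\le4n^{-8}\qquad\text{for all }\ba\in\cK .\]
\end{enumerate}
\end{pro}
\begin{proof}
Decomposing according to the first quiet block gives
\begin{equation}\label{first}
T^\ell=B^q+\sum_{i=0}^{q-1}B^iR^{2r}T^{2r(q-1-i)}.
\end{equation}

(i) The same identity holds for the operators $T_2,R_2,B_2$ of two independent copies, where the two increments are added and a step is quiet if it is quiet in both copies. We have $T_2(\ba\wedge\ba')=T\ba\wedge T\ba'$ and $R_2(\ba\wedge\ba')=R\ba\wedge R\ba'$. Apply the identity to $\ba\wedge\ba'$. By Lemmas~\ref{quiet}(iii) and~\ref{conv}, each of the $q+1$ terms has seminorm at most $n^{-9}$.

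(ii) Let $\widetilde T$ be obtained from \eqref{first} by deleting $B^q$ and replacing the factor $R^{2r}$ by $R^r\cE R^r$. The same two lemmas give $\|T^{3\ell}\ba-T^\ell\widetilde TT^\ell\ba\|_\gamma\le n^{-8}$. Let $w=(i,A)$ range over $0\le i<q$ and the cells $A$ of positive measure. Then
\[T^\ell\widetilde TT^\ell\ba=\sum_w\pi(A)^{-1}\,\alpha_w*\langle\beta_w,\ba\rangle,\qquad\alpha_w:=T^\ell B^iR^r(1_A\delta_0),\]
where, with $j:=r+2r(q-1-i)+\ell$,
\[\beta_w(x):=\P\{X_0\in A,\ \text{the first $r$ steps are quiet},\ W_j\in\cdot\mid X_j=x\}.\]

Let $\bar\alpha_w(x)$ and $\bar\beta_w(x)$ be the total masses. These functions are images, under $P^\ell$ and its adjoint respectively, of functions of $\L^2$ norm at most $\pi(A)^{1/2}$. So each is within $\rho^\ell\pi(A)^{1/2}$ of its mean in $\L^2$. Write $\alpha_w=\bar\alpha_w\ba_w$ and $\beta_w=\bar\beta_w\bb_w$ with $\ba_w,\bb_w\in\cK$, and replace the two masses by their means. This produces the weights $c_w:=\pi(\bar\alpha_w)\pi(\bar\beta_w)/\pi(A)$. The cost is at most $2\rho^\ell$ for each $w$, hence at most $2qe^{Cr^2}\rho^\ell\le n^{-8}$ in all. Comparing total masses gives $|\sum_wc_w-1|\le2n^{-8}$, and we normalize the weights.
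\end{proof}

\subsection{The law of a loop}

For $m\ge4\ell$, define the probability measures
\[G_m:=\sum_wc_w\langle\bb_w,T^{m-3\ell}\ba_w\rangle,\qquad G_m^\circ:=\sum_wc_w\,\pi(\bb_w)*\pi(T^{m-3\ell}\ba_w).\]
The first is our substitute for the trace of $T^m$. The second corresponds to the same loop, cut open at one point.

\begin{thm}\label{loop}
For $m\ge4\ell$, $j\ge\ell$ and $\ba\in\cK$,
\begin{gather}
\|T^{m+j}\ba-G_m*T^j\ba\|_\gamma\le5n^{-8},\label{l1}\\
|\gamma*(\cL(W_m)-G_m^\circ)|\le4n^{-8},\label{l2}\\
|\hat G_m(\zeta)|\le\exp(-c\,m\,d(\zeta)^2)\quad\text{for all }\zeta\in\R.\label{l3}
\end{gather}
\end{thm}
\begin{proof}
By Proposition~\ref{rank}(ii), $T^{m+j}\ba$ is within $4n^{-8}$ of
\[\sum_wc_w\,(T^{m-3\ell}\ba_w)*\langle\bb_w,T^j\ba\rangle .\]
At the point $x$, the difference between this kernel and $G_m*T^j\ba$ is
\[\sum_wc_w\int\bb_w(x')*\big(T^{m-3\ell}\ba_w\wedge T^j\ba\big)(x,x')\,\pi(dx').\]
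Its seminorm is at most $n^{-8}$ by Proposition~\ref{rank}(i). This proves \eqref{l1}. The first approximation is also valid for $j=0$ and $\ba=\delta_0$, and integrating it against $\pi$ gives \eqref{l2}. Finally $|\hat G_m(\zeta)|\le\|S(\zeta)^{m-3\ell}\|_2$, so \eqref{l3} follows from Lemma~\ref{contr}.
\end{proof}

\section{The uniform limit theorem for MAPs}\label{s5}

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. For every MAP satisfying (AS1)--(AS2), there are a measurable function $g:\X\to\R$ and infinitely divisible variables $Z_t$ such that, for all $t\in\T$, $t>0$, and all measurable $v:\X\to\R$,
\[\int\sup_y\Big|\P_x\{Y_t+g(x)-g(X_t)+v(X_t)\le y\}-\P\{Z_t+v(X')\le y\}\Big|\,\pi(dx)\le C\sqrt{\frac\tau t}.\]
Here $X'\sim\pi$ is independent of $Z_t$.
\end{thm}

The choice $v=0$ shows that $Y_t+g(X_0)-g(X_t)$ is close to $Z_t$ in law. The choice $v=g$ gives \eqref{intro}, because the supremum over $y$ is inside the integral. For the same reason, any initial law with a bounded density is covered, with the bound multiplied by the supremum of that density.

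\subsection{The discrete-time case}\label{s51}

\begin{pro}\label{disc}
Under \eqref{AS2d}, for every $n\ge1$ there is $D_n\in\mathfrak D$ such that, for all $\ba\in\cK$ and $z>0$,
\[\int|T^n\ba(x)-D_n*\pi(\ba)|\,\pi(dx)\le\frac C{\sqrt n},\qquad Q(D_n,z)\le\frac C{\sqrt n\,[\xi]_z}.\]
\end{pro}
\begin{proof}
We may assume that $n$ is large. Let $m:=4\ell$, so that $m\le n^{1/4}$. Choosing $k_2\equiv n\pmod m$ within $m$ of $n/(3m)$, we can write $n=k_1m+k_2(m+1)$ with $k_1,k_2\ge n/(4m)$. Set
\[F':=G_m^{*(k_1-1)},\qquad F'':=G_{m+1}^{*k_2},\qquad F:=F'*F'',\qquad H:=F*G_m .\]
By \eqref{l3} and Theorem~\ref{KR}, the concentration functions of $F'$, $F''$ and $H$ are at most $C/(\sqrt n\,[\xi]_z)$. So Proposition~\ref{cut} applies with $\eta=C/\sqrt n$.

Write $\approx$ for an error of at most $C/\sqrt n$ in $\|\cdot\|_\gamma$. Then
\begin{align*}
T^n\ba&\approx F*T^m\ba&&\text{by at most $n$ applications of \eqref{l1},}\\
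&\approx F*\pi(T^m\ba)&&\text{by \eqref{fw},}\\
&\approx F*\cL(W_m)*\pi(\ba)&&\text{by \eqref{bw},}\\
&\approx F*G_m^\circ*\pi(\ba)&&\text{by \eqref{l2},}\\
&\approx H*\pi(\ba)&&\text{by \eqref{fw} applied to each $T^\ell\ba_w$.}
\end{align*}
In the third line we used $\pi(T^m\ba)=\E[\cL(W_m\mid X_m)*\ba(X_m)]$.

If $L>0$, the smoothing by $\gamma$ has to be removed. Choose $s=CL$ with $\gamma[-s,s]\ge3/4$. For probability measures $\mu,\mu'$, we have the standard inequality
\[|\mu-\mu'|\le2\,|\gamma*(\mu-\mu')|+2\,Q(\mu',2s).\]
Indeed, next to a point where the difference of the distribution functions is almost extremal, there is an interval of length $2s$ on which it loses at most $Q(\mu',2s)$; evaluate the convolution at the midpoint. Apply this with $\mu=T^n\ba(x)$ and $\mu'=H*\pi(\ba)$. Since $[\xi]_L^2\ge p$, we have $Q(\mu',2s)\le CQ(H,L)\le C/\sqrt n$. Both assertions therefore hold with $H$ in place of $D_n$.

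Finally, apply the upper bound in \eqref{arak} to $G_m^{*k_1}$ and $G_{m+1}^{*k_2}$. It gives $D_n\in\mathfrak D$ with $|H-D_n|\le C(n/m)^{-2/3}\le C/\sqrt n$.
\end{proof}

\subsection{The general and continuous-time cases}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $\tau_0:=14\tau$. The skeleton $(X_{n\tau_0},Y_{n\tau_0})$ satisfies \eqref{AS2d}. Let $g,a,\xi,T,D_n$ be the objects associated with it, and from now on set
\begin{equation}\label{Wt}
W_t:=Y_t+g(X_0)-g(X_t)-at/\tau_0,\qquad t\in\T .
\end{equation}
For $s\in\T$ with $s\le\tau_0$, we have
\[W_s-(W_{2\tau_0+s}-W_{2\tau_0})=W_{2\tau_0}-(W_{2\tau_0+s}-W_s).\]
The two terms on the left have maximal correlation at most $1/2$. Each term on the right is a sum of two variables distributed as $\xi$. By Lemma~\ref{med}, a median $m_s$ of $W_s$ satisfies
\begin{equation}\label{frac}
[W_s-m_s]_z\le C[\xi]_z\qquad\text{for all }z>0 .
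\end{equation}

We may assume that $t\ge\tau_0$. Write $t=n\tau_0+s$ with $0\le s<\tau_0$, and let $\ba(x)$ be the law of $W_s+v(X_s)$ under $\P_x$. Then $T^n\ba(x)$ is the law of $W_t+v(X_t)$ under $\P_x$. Proposition~\ref{disc} approximates it by $D_n*\cL(W_s+v(X_s))$. By \eqref{frac} and Lemma~\ref{absorb}, the latter is within $C/\sqrt n$ of $D_n*\cL(m_s+v(X'))$. Take for the law of $Z_t$ the translate of $D_n$ by $m_s+at/\tau_0$.
\end{proof}

\begin{cor}\label{af}
Let $(X_k)$ be a stationary Markov chain with $\|P_1-\Pi\|_2\le\kappa<1$. For every measurable $f:\X\to\R$ and every $n\ge1$,
\[\inf_{D\in\mathfrak D}\Big|\cL\Big(\sum_{k=1}^nf(X_k)\Big)-D\Big|\le\frac C{(1-\kappa)\sqrt n}.\]
\end{cor}
\begin{proof}
Take $\tau=\lceil1/(1-\kappa)\rceil$. The variable $W_1-m_1$ is the sum of $g(X_0)$ and a function of $X_1$. So Lemma~\ref{med} and \eqref{frac} give $[g(X')-g(X)]_z\le C(1-\kappa)^{-1/2}[\xi]_z$. Moreover $Q(\cL(Z_n),z)\le C\sqrt{\tau/n}/[\xi]_z$. Lemma~\ref{absorb} now removes $g(X')-g(X)$ from \eqref{intro}.
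\end{proof}

\begin{rem}
Corollary~\ref{af} covers every real function of a reversible, geometrically ergodic chain \cite{RR}. Theorem~\ref{main} applies to all the models with a spectral gap reviewed in \cite[Sect.~2]{FHL}. It also applies when the transition probabilities are singular with respect to $\pi$, so that regeneration is unavailable.
\end{rem}

\subsection{Optimality of the rate}

Let the variables $X_k,\epsilon_k$ be independent and uniform on $\{0,1\}$. For $M>0$, set
\[Y_j:=\sum_{k=1}^jX_{k-1}\epsilon_k+M(X_j-X_0).\]
This is a MAP with $\tau=1$.

\begin{pro}\label{opt}
For large $n$, $M=n^2$ and $t=n$, the left side of \eqref{intro} is at least $c/\sqrt n$, whatever the function $g$ and the infinitely divisible variable $Z_t$.
\end{pro}
\begin{proof}
We have $Y_n=N+X_0\epsilon_1+M(X_n-X_0)$, where $N$ is binomial $(n-1,1/4)$ and independent of $(X_0,\epsilon_1,X_n)$. Thus $\mu:=\cL(Y_n)$ is carried by $[0,n]+\{-M,0,M\}$. Its two outer parts are $\frac14\cL(N+M)$ and $\frac14\cL(N+\epsilon_1-M)$. An approximating law has the form
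\[\mu'=D*\big(\tfrac14\delta_{-b}+\tfrac12\delta_0+\tfrac14\delta_b\big),\qquad D\in\mathfrak D,\quad b\ge0 .\]
Suppose that $\Delta:=|\mu-\mu'|=o(n^{-1/2})$ along a subsequence. After division by $M$, the law $\mu'$ converges to $\frac14\delta_{-1}+\frac12\delta_0+\frac14\delta_1$, and its two factors are tight. Any limit point of the rescaled $D$ is infinitely divisible with bounded support, hence degenerate. Therefore $b/M\to1$.

For an interval $J\subset[-M/4,M/4]$, the form of $\mu'$ gives
\[|\mu'(J+b)-\mu'(J-b)|\le2\mu'(J+2b)+2\mu'(J-2b)\le8\Delta ,\]
since $\mu(J\pm2b)=0$. Hence $|\mu(J+b)-\mu(J-b)|\le12\Delta$. It follows that $|\cL(N+\epsilon_1)-\cL(N+s)|\le48\Delta$ for $s=2(M-b)$.

For an integer $j$, however, $\P\{N+\epsilon_1\le j\}$ is the midpoint of $\P\{N\le j-1\}$ and $\P\{N\le j\}$, whereas $\P\{N+s\le j\}$ never lies strictly between these two numbers. So $48\Delta\ge\frac12\max_j\P\{N=j\}\ge c/\sqrt n$, a contradiction.
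\end{proof}

\section{Convergence to stable laws}\label{s6}

Here $\T=\N$, (AS1)--(AS2) hold, $W_n$ is given by \eqref{Wt}, and constants may depend on the process. If $b_n\to\infty$, then $Y_n/b_n$ and $W_n/b_n$ have the same limit laws after centering.

\begin{thm}\label{blocks}
Let $b_n\to\infty$, and let $m_n\to\infty$ be integers with $m_n=o(\sqrt n)$. Let $\Sigma_n$ be a sum of $k_n:=\lfloor n/m_n\rfloor$ independent copies of $W_{m_n}$. For any real sequence $(a_n)$, $(W_n-a_n)/b_n$ converges in law if and only if $(\Sigma_n-a_n)/b_n$ does, and the limits coincide.
\end{thm}
\begin{proof}
For large $n$, Lemma~\ref{contr} bounds the characteristic functions of $W_n$ and $\Sigma_n$ by $\exp(-cn\,d(\zeta)^2)$. So, by Theorem~\ref{KR}, either convergence implies that $n[\xi]_{b_n}^2$ is bounded. Moreover $[W_1]_z\le C[\xi]_z$ for $z\ge1$. This follows from \eqref{frac} and $[\xi]_z\ge[\xi]_1/z$; if $\xi=0$, then $W_1=0$. Thus, for fixed $\zeta$,
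\[\varepsilon_n:=\|e^{i\zeta W_1/b_n}-1\|_2=O(n^{-1/2}).\]

Set $\varphi_j:=\E e^{i\zeta W_j/b_n}$. Removing the increments one at a time, as in the proof of Proposition~\ref{cut}, we find
\[\big\|\E[e^{i\zeta W_j/b_n}\mid X_0]-\varphi_j\big\|_2\le\varepsilon_n\sum_{i\ge0}\|P_i-\Pi\|_2\le C\varepsilon_n .\]
The same holds with $X_j$ in place of $X_0$. The past and the future increments are independent given $X_j$, so $|\varphi_{j+k}-\varphi_j\varphi_k|\le C\varepsilon_n^2$ for all $j,k$. Hence
\[|\varphi_n-\varphi_{m_n}^{k_n}|\le Ck_n\varepsilon_n^2+m_n\varepsilon_n\to0.\qedhere\]
\end{proof}

Let $0<\alpha<2$, and let $c_\pm\ge0$ with $c_++c_->0$. Let $\mu$ be a stable law whose L\'evy measure gives mass $c_+y^{-\alpha}$ to $(y,\infty)$ and mass $c_-y^{-\alpha}$ to $(-\infty,-y)$.

\begin{cor}\label{stable}
Let $(b_n)$ be regularly varying with index $1/\alpha$. There exist $a_n$ such that $(Y_n-a_n)/b_n$ converges in law to $\mu$ if and only if, for both signs,
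\begin{equation}\label{nsc}
\lim_{m\to\infty}\limsup_{n\to\infty}\Big|\frac nm\,\P\{\pm W_m>b_n\}-c_\pm\Big|=0 .
\end{equation}
If $\sup_nn\P\{|Y_1|>b_n\}<\infty$, then $W_m$ may be replaced by $Y_m$.
\end{cor}
\begin{proof}
We use the classical criterion \cite[\S25]{GK}. Let $U_n\to0$ in probability. The sums of $k_n$ independent copies of $U_n$ converge to $\mu$ after centering if and only if
\[k_n\P\{\pm U_n>y\}\to c_\pm y^{-\alpha}\ \ (y>0),\qquad\lim_{\eta\to0}\limsup_nk_n\Var(U_n1_{\{|U_n|<\eta\}})=0 .\]
Take $U_n:=W_{m_n}/b_n$.

If \eqref{nsc} fails, there is a sequence $m_n\to\infty$, $m_n\le n^{1/3}$, for which the first condition fails at $y=1$. Convergence of $(Y_n-a_n)/b_n$ would imply $[W_{m_n}]_{b_n}\le m_n[W_1]_{b_n}\to0$, and then contradict Theorem~\ref{blocks}.

Conversely, assume \eqref{nsc}. By regular variation and monotonicity, it also holds with $yb_n$ and $c_\pm y^{-\alpha}$ in place of $b_n$ and $c_\pm$. For every large $m$, Karamata's theorem gives
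\[\limsup_n\frac nm\,\E\big[(W_m/b_n)^2;\,|W_m|<\eta b_n\big]\le C\eta^{2-\alpha},\]
with $C$ independent of $m$. A diagonal argument over rational $y$ and $\eta$ provides $m_n\to\infty$, growing so slowly that $U_n\to0$ in probability and both conditions hold. Theorem~\ref{blocks} concludes.

Under the last assumption of the statement, $n[Y_1]_{b_n}^2$ is bounded by Karamata's theorem. Both proofs then apply to $Y$ in place of $W$.
\end{proof}

\begin{rem}
Stable limits under (AS2) were obtained in \cite{JKO} when $P_1$ improves the integrability of the observable, and in \cite{EJV} under a uniform integrability condition on $P_1$. Corollary~\ref{stable} needs no assumption of this kind, and it allows large increments to occur in clusters. Conditions on the tails of blocks come from \cite{Jak,BJMW}, where they are combined with other dependence hypotheses. For Gibbs--Markov maps, a necessary and sufficient condition is due to Gou\"ezel \cite{Gou}.
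\end{rem}

\section{Conclusion}

Under an $\L^2$-spectral gap alone, the additive component of a MAP is infinitely divisible up to a coboundary and an error $C\sqrt{\tau/t}$, and the order in $t$ is optimal. Two questions are not settled here. The example of Proposition~\ref{opt} uses a large coboundary, so in the narrower setting of Corollary~\ref{af} we only know that the best exponent lies between $1/2$ and $2/3$. Also, our proofs use the order structure of $\R$ and do not cover additive components in $\R^d$.

\appendix
\section{Proof of Proposition~\ref{gauge}}\label{A}

By Lemma~\ref{med} and subadditivity, there is $C_0\ge1$ such that, for every function $h$ with median zero, every $b\in\R$ and every $z>0$,
\begin{equation}\label{poinc}
[h]_z+[b]_z\le C_0[\nabla h+b]_z .
\end{equation}

\textbf{1)} \emph{Choice of $a$.} Let $K:=3C_0$. To each version $\xi'$, with constant $a'$, and each $z$ with $[\xi']_z\le1/K$, attach the closed interval of centre $a'$ and radius $Kz[\xi']_z$. Consider two such intervals, coming from $\xi'$ and $\xi''$, and let $s$ exceed both radii. Then $[\xi']_s$ and $[\xi'']_s$ are at most $1/K$. By \eqref{poinc}, $[a'-a'']_s\le2/3$, so $|a'-a''|<s$.

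The intervals therefore meet pairwise, and so they have a common point $a$. It satisfies $[a-a']_z\le K[\xi']_z$ for all versions and all $z$. Hence restricting to versions with constant $a$ multiplies $\delta(z)$ by at most $1+K$. Replacing $Y_1$ by $Y_1-a$, we assume $a=0$.

\textbf{2)} \emph{Minimization in $\L^1$.} Let $Y^{(k)}:=Y_11_{\{|Y_1|\le k\}}$. Choose $g_k\in\L^1(\pi)$, with median zero, which minimizes $\E|Y^{(k)}+\nabla g|$ up to an error $1/k$. Fix $z>0$ and a competitor $\xi'=Y_1+\nabla g'$. Let $h$ be $g_k-g'$ minus one of its medians, and let $U:=\xi'+Y^{(k)}-Y_1$. Then $Y^{(k)}+\nabla g_k=\nabla h+U$. Set
\[\theta:=\operatorname{sgn}(h)\min(1,|h|/z),\qquad\psi:=z\,\theta|\theta|/4 .\]
As a function of $h$, $\psi$ is nondecreasing and $1/2$-Lipschitz. So subtracting $\nabla\psi$ decreases $|\nabla h+U|$ by exactly $|\nabla\psi|$ on the event $\{|\nabla h|\ge2|U|\}$. Elsewhere it increases this quantity by at most $|\nabla\psi|$. Comparing $g_k$ with $g_k-\psi$, we get
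\[\E|\nabla\psi|\le2\,\E\big[|\nabla\psi|;\,|\nabla h|<2|U|\big]+1/k\le2z\,[h]_z[U]_z+1/k .\]
For the last step we used $|\nabla\psi|\le\frac z4(|\theta(X_0)|+|\theta(X_1)|)\min(2,|\nabla h|/z)$.

On the other hand, \eqref{var} gives $\E|\nabla1_A|\ge\pi(A)/2$ whenever $\pi(A)\le1/2$. Integrating over the level sets of $\psi$ yields
\[\E|\nabla\psi|\ge\pi(|\psi|)/2=z[h]_z^2/8 .\]
Thus $[h]_z\le C[U]_z+C(kz)^{-1/2}$. Now $Y_1+\nabla g_k=\xi'+\nabla h$, and $[U]_z\to[\xi']_z$ as $k\to\infty$. Consequently
\begin{equation}\label{gk}
\limsup_k\,[Y_1+\nabla g_k]_z\le C\delta(z)\qquad\text{for all }z>0 .
\end{equation}

\textbf{3)} \emph{Passage to the limit.} By \eqref{poinc} and \eqref{gk}, $\limsup_k[g_k]_z\le C[Y_1]_z$. So the sequence $(g_k)$ is tight. By Prokhorov's theorem for Young measures \cite{Val}, along a subsequence there is a probability kernel $\nu$ such that
\[\int\phi(x,g_k(x))\,\pi(dx)\to\iint\phi(x,s)\,\nu(x,ds)\,\pi(dx)\]
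for every bounded measurable $\phi$ which is continuous in $s$. Let $g(x)$ be the smallest median of $\nu(x,\cdot)$.

Fix $l$. Along a further subsequence, medians of $g_k-g_l$ converge to some $b\in\R$. By \eqref{poinc} and \eqref{gk},
\[\iint\min\big(1,|s-g_l(x)-b|/z\big)^2\,\nu(x,ds)\,\pi(dx)\le C\big(\delta(z)+[Y_1+\nabla g_l]_z\big)^2 .\]
Since $g(x)$ is a median, the left side is at least $\frac12[g-g_l-b]_z^2$. Hence
\[[Y_1+\nabla g]_z\le C\big(\delta(z)+[Y_1+\nabla g_l]_z\big).\]
Letting $l\to\infty$ and using \eqref{gk} completes the proof.\qed

\end{document}
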